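\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Roman{introtheorem}}
 \newtheorem*{conjecture*}{Conjecture}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[A counterexample to Elsner's conjecture]{Injective primitives on the punctured disk:\\
a counterexample to Elsner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

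\begin{document}
\begin{abstract}
Elsner conjectured that a holomorphic $1$-form on the punctured disk is
meromorphic at the puncture whenever the punctured disk is a finite union of
domains on each of which the form has an injective primitive. For forms
without residue, this follows from the great Picard theorem.

We disprove the conjecture by constructing a form with an essential
singularity and a covering by eight simply connected domains. We also prove
that the conjecture does hold under a mild condition on the domains, which is
satisfied by all Jordan domains.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\omega$ be a holomorphic $1$-form on a Riemann surface. We call a domain
(a connected open set) {\em univalent\/} if $\omega$ has an injective primitive
on it. Set $\Delta^*=\{z\in\C\,;\,0<|z|<1\}$. The following extension of the
great Picard theorem was proposed by Elsner \cite{E} in 1999.

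\begin{conjecture*}
If $\omega$ is holomorphic on $\Delta^*$, and $\Delta^*$ is the union of
finitely many univalent domains, then $\omega$ is meromorphic at the origin.
\end{conjecture*}

If the residue vanishes, then $\omega$ has a single-valued primitive of bounded
valence, and Picard's theorem applies. To our knowledge, the case of non-zero
residue has remained open. Our main result settles it in the negative:

\begin{introtheorem}\label{thm:main}
There exist a holomorphic $1$-form $\omega$ on $\Delta^*$ with an essential
singularity at the origin, and simply connected univalent domains
$U_1,\dots,U_8\subset\Delta^*$ whose union is $\Delta^*$.
\end{introtheorem}

When the residue is non-zero, $\arg z$ has a single-valued branch on each
univalent domain. The next theorem shows that, in any counterexample, some
domain has to wind arbitrarily far around the origin while returning to a
fixed compact set:

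\begin{introtheorem}\label{thm:tame}
Let $\omega$ be holomorphic on $\Delta^*$ with non-zero residue, and let
$\Delta^*$ be the union of univalent domains $U_1,\dots,U_n$. Suppose that,
for each $j$, a branch of $\arg z$ on $U_j$ is bounded on $U_j\cap T$ for every
compact $T\subset\Delta^*$. Then $\omega$ is meromorphic at the origin.
In particular, the conjecture holds for coverings by Jordan domains.
\end{introtheorem}

Our starting point is the treatment of parabolic ends by Fujimori, Rossman,
Umehara, Yamada and Yang \cite[Proposition 2.2, Theorem 2.6]{FRUYY}. They
exponentiate a developing map whose monodromy is a translation, and read off the
type of the singularity from the value distribution of the resulting
single-valued function. A primitive of $\omega$ is a developing map of this
kind, so it defines a single-valued map $F$ into a cylinder.
Theorem~\ref{thm:tame} follows from the behavior of $F$ over an asymptotic
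value, together with the completeness lemma used in \cite[Appendix A]{FRUYY}.
For Theorem~\ref{thm:main}, we observe that univalence is unchanged when $F$ is
composed with a diffeomorphism of the cylinder. A suitable sequence of such
diffeomorphisms brings infinitely many prescribed disks, one at a time, into a
single sheet of $F$.

The other ingredients are classical: surfaces with finitely many logarithmic
branch points (Nevanlinna \cite{N}), Hurwitz moves \cite{H}, and point-pushing
(see \cite[Section 4.2]{FM}).

Section~\ref{sec:prelim} describes the surface that carries the
counterexample. Section~\ref{sec:mono} studies the monodromy at one of its ends.
The inductive construction of univalent domains occupies
Section~\ref{sec:enlarge}. Theorems~\ref{thm:main} and \ref{thm:tame} are proved
in Sections~\ref{sec:counter} and \ref{sec:tame}, respectively.
Appendix~\ref{app:type} determines the conformal type of the surface, and
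Appendix~\ref{app:inj} contains an injectivity criterion.

\section{Preliminaries}\label{sec:prelim}
\subsection*{Charts and sections}
Let $Z=\C/i\Z$ be the cylinder and $\varpi\colon\C\to Z$ the projection.
We write $w$ for the coordinate on both. Let $F\colon X\to Z$ be a locally
biholomorphic map from a Riemann surface, and set $\omega=F^*dw$.

\begin{definition}
A {\em chart\/} is a diffeomorphism $h$ of $Z$ isotopic to the identity. We set
$F_h=h\circ F$. A {\em section\/} of $F_h$ over a set $G\subset\C$ is a
continuous map $\phi\colon G\to X$ with $F_h\circ\phi=\varpi$.
\end{definition}

Two sections over a connected set that agree at one point coincide. When a chart
is fixed, we identify the marked points and disks introduced below with their
images under it. A change of chart never alters $X$ or $\omega$.

\begin{lemma}\label{lem:univ}
The image of an injective section over a domain is univalent. The union of an
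increasing sequence of univalent domains is univalent.
\end{lemma}
\begin{proof}
Lift $h$ to a diffeomorphism $\tilde h$ of $\C$. Then
$\tilde h^{-1}\circ\phi^{-1}$ is an injective continuous lift of $F$ to $\C$,
hence an injective primitive of $\omega$. For the second assertion, normalize
the primitives to vanish at a common point. By connectedness, they then extend
one another.
\end{proof}

\subsection*{The model surface}
Set $S^\pm=\{\pm2,\ \pm2+i/2\}\subset Z$ and $S=S^+\cup S^-$. From each
$v\in S$, draw the horizontal ray pointing away from $\{\Re w=0\}$. The
{\em base sheet\/} is $Z$ slit along these four rays. For $v\in S$ and
$m\in\Z\setminus\{0\}$, let $\Pi_{v,m}$ be a copy of the {\em plane\/} $\C$ slit
along one lift of the ray from $v$. Let $\Pi_{v,0}$ be the base sheet. Glue the
banks of the slits, leaving out their endpoints, so that a small
counterclockwise loop about $v$ leads from $\Pi_{v,m}$ to $\Pi_{v,m+1}$.

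Until the end of Section~\ref{sec:counter}, $X$ is the resulting surface,
$F\colon X\to Z$ is the map induced by $\varpi$, and $\omega=F^*dw$. The circle
$\gamma_0=\{\Re w=0\}$ of the base sheet divides $X$ into two parts $X^\pm$,
where $X^\pm$ contains the planes belonging to $S^\pm$.

For each $v$, the planes with $m>0$ form a half-plane in the coordinate
$\log(w-v)$, attached to the base sheet along its boundary line. The same holds
for $m<0$. Hence $X$ is an annulus with core $\gamma_0$, and
\begin{equation}\label{eq:period}
 \int_\sigma\omega\in\{0,i,-i\}\quad
 \text{for every simple closed curve $\sigma\subset X$.}
\end{equation}
The periods can also be computed from $F_h$, for any chart $h$. Both ends of $X$
are punctures; see Appendix~\ref{app:type}.

The map $F$ is a covering over $Z\setminus S$. We call a smooth closed disk
$K\subset Z$ {\em admissible\/} if it contains at most one point of $S$ and
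$\partial K\cap S=\emptyset$. A component of $F^{-1}(K)$ that is mapped
homeomorphically onto $K$ is a {\em cell}. By construction, every component is a
cell, except for exactly one when $K$ contains a point $v\in S$. This component,
the {\em tract\/} over $K$, is a universal covering of $K\setminus\{v\}$. It
extends to the end of $X^\pm$ if $v\in S^\pm$.

\section{Monodromy of an end with two tracts}\label{sec:mono}
Fix a chart $h$. Suppose that the circle $\kappa=\{\Re w=1\}$ misses $S$ and has
a {\em closed lift\/} $\gamma$, that is, a curve mapped homeomorphically onto
$\kappa$ by $F_h$. Since $\gamma$ has period $i$, it separates the two ends. Let
$X_\gamma$ be the component of $X\setminus\gamma$ containing the end of $X^+$.
As $F_h$ preserves orientation, this is the side on which $\Re F_h>1$ near
$\gamma$. A tract over a disk disjoint from $\kappa$ lies in $X_\gamma$ if and
only if it belongs to a point of $S^+$.

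\begin{proposition}\label{prop:reach}
Suppose that $S^+\subset\{\Re w>1\}$. Let $K\subset\{\Re w>1\}$ be an admissible
disk, $Q\subset X_\gamma$ a cell over $K$, and $p\in\kappa$. Then there is a
simple arc from $p$ to $\partial K$, with interior in
$\{\Re w>1\}\setminus(K\cup S)$, whose lift starting on $\gamma$ ends on $Q$.
\end{proposition}

Set $Y=\overline{X_\gamma}\cap\{\Re F_h\ge1\}$. A component of
$\{\Re F_h\le 1\}$ lying in $X_\gamma$ contains no tract. It is therefore a
connected covering of a half-cylinder, and has connected boundary. It follows
that $Y$ is connected. Moreover, $F_h\colon Y\to\{\Re w\ge1\}$ is a covering away
from $S^+$. Thus we may ignore $S^-$, and avoid it at the end by a small
perturbation. Let $o\in\gamma$ be the point over $p$.

\begin{proof}[Proof of Proposition~\ref{prop:reach} when $K\cap S^+=\emptyset$]
Join $o$ to an interior point of $Q$ by a generic path in $Y$. Remove the double
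points of its projection, starting with the one nearest to the terminal point,
by pushing the crossing strand along the path and over the terminal point. This
is a homotopy with fixed endpoints in the complement of $S^+$, so the endpoint
of the lift does not change. Finally, expand a small disk about the terminal
point to $K$ by an isotopy supported near $K$, and stop the arc at $\partial K$.
\end{proof}

If $K$ meets $S^+$, strands cannot be pushed over $K$. We use the second point
of $S^+$ instead. Let $K'\subset\{\Re w>1\}\setminus K$ be an admissible disk
about it.

\subsection*{Pairs of arcs}
A {\em pair\/} $(\delta_1,\delta_2)$ consists of simple arcs from $p$ to
$\partial K$ and $\partial K'$, in either order, with disjoint interiors in
$\{\Re w>1\}\setminus(K\cup K')$, such that $\delta_1$ leaves $p$ below
$\delta_2$. Arcs are taken up to homotopy, with the terminal point free to slide
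on the boundary of its disk. Let $x$ be the upward loop along $\kappa$. Let $y_j$
be the loop that follows $\delta_j$, goes counterclockwise around its disk, and
returns. We compose paths from left to right, so loops act on the right on
$Y\cap F_h^{-1}(p)$.

The point $o$ is fixed by $x$. The permutation $y_j$ has one infinite cycle
$\Lambda_j$, which we call its {\em support}, and fixes all other points. The
support consists of the initial points of those lifts of $\delta_j$ that end on
the tract.

\begin{lemma}\label{lem:tree}
Each $x$-orbit meets $\Lambda_1\cup\Lambda_2$, and meets each $\Lambda_j$ at most
once. Exactly one $x$-orbit meets both supports.
\end{lemma}
\begin{proof}
The $x$-orbits correspond to the boundary components of $Y$. Consider the graph
whose vertices are these components and the two tracts, and whose edges are the
lifts of $\delta_1,\delta_2$ ending on the tracts. The lemma asserts that this
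graph is a tree. It is connected, because $x,y_1,y_2$ generate a transitive group.

A circuit would give a simple closed curve $\sigma$ in
\[
 \Gamma=Y\cap F_h^{-1}(\kappa\cup\delta_1\cup\delta_2\cup K\cup K')
\]
containing a lift of some $\delta_j$. One side of this lift is separated by
$\sigma$ from the end of $X_\gamma$. The component of $Y\setminus\Gamma$ on that
side is then relatively compact in $X$. But each component of $Y\setminus\Gamma$
covers $\{\Re w>1\}\setminus(\delta_1\cup\delta_2\cup K\cup K')$, which is
unbounded. This is a contradiction.
\end{proof}

\subsection*{Moves}
The following operations, and their inverses, take pairs to pairs:
\[
 H\colon(\delta_1,\delta_2)\longmapsto(y_1\delta_2,\ \delta_1),\qquad
 R\colon(\delta_1,\delta_2)\longmapsto(x^{-1}\delta_2,\ \delta_1).
\]
Here $H$ is the Hurwitz move, and $R$ slides the foot of $\delta_2$ upward
around $\kappa$. If an arc $\delta$ is replaced by $g\delta$, its loop $y$ becomes
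$gyg^{-1}$, and the initial points of its lifts are moved by $g^{-1}$. The move
$H$ preserves $d=y_1y_2$. Its square is a Dehn twist about a curve surrounding
both disks, and replaces each $\delta_j$ by $d\delta_j$.

By applying $R^{\pm1}$, preceded if necessary by $H^{\pm1}$, we can replace
either arc $\delta$ by $x\delta$ or by $x^{-1}\delta$, as we wish. In doing so,
the loop of the other arc is unchanged or is conjugated by $y^{\pm1}$, where $y$
is the loop of $\delta$. We call this {\em sliding\/} $\delta$.

Suppose that the supports meet. By Lemma~\ref{lem:tree}, they meet in a single
point $e$, and $\Lambda=\Lambda_1\cup\Lambda_2$ meets each $x$-orbit exactly once.
Write $a_k=e\cdot y_1^k$ and $b_k=e\cdot y_2^k$. Then $d$ fixes the points outside
$\Lambda$, and has the two cycles
\begin{equation}\label{eq:cycles}
 (\dots,b_{-2},b_{-1},e,a_1,a_2,\dots),\qquad
 (\dots,a_{-2},a_{-1},b_1,b_2,\dots).
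\end{equation}
The move $H$ preserves $\Lambda$ and changes the common point to $a_{-1}$, while
$H^2$ translates both supports by $d^{-1}$. So a power of $H$ brings the common
point to any prescribed point of $\Lambda$.

\begin{proof}[Proof of Proposition~\ref{prop:reach}, continued]
For a given pair, let $\delta$ be the arc leading to $K$, and let $y$ and $y'$ be
the loops belonging to $K$ and $K'$. Let $u$ be the initial point of the lift of
$\delta$ ending on $Q$. We must find a pair with $u=o$.

As long as the supports are disjoint, $y$ and $y'$ commute as permutations, so
sliding $\delta$ translates the support of $y$ and leaves $y'$ unchanged. By
Lemma~\ref{lem:tree}, we can thus make the supports meet. Applying a power of
$H$, we arrange that $e=o$.

Let $u_0$ be the point of $\Lambda$ in the $x$-orbit of $u$. We may assume that
$u_0$ lies in the first cycle in \eqref{eq:cycles}. Indeed, $R$ preserves the
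common point $o$ and the orbit of $u$, and replaces $(a_k,b_k)$ by
$(b_k\cdot x,a_k)$. If $u=u_0$, a power of $H^2$ now moves $u$ to $o$.

Otherwise $u\notin\Lambda$, and $H^2$ does not move $u$. Let $I$ be the finite
segment of the first cycle between $o$ and $u_0$, endpoints included. The support
of $y$ meets this cycle in a half-line. After a suitable power of $H^2$, it
misses $I$, and hence misses all $x$-orbits through $I$. Then $y'$ acts along $I$
as $d$ does.

Sliding $\delta$ does not change the set of $x$-orbits met by the support of $y$.
So $y$ continues to fix $I$ pointwise, and $I$ remains a segment of the cycle of
$y'$. Slide $\delta$ until $u=u_0$. Since $I$ is also a segment of a cycle of the
new product $d$, a power of $H^2$ moves $u$ to $o$.
\end{proof}

\section{Enlarging univalent domains}\label{sec:enlarge}
For each $v\in S$, fix a radius $r_v\in[0,1/10]$. Let $D_v$ be the closed disk of
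radius $r_v$ about $v$, and $E_v$ the tract over it. If $r_v=0$, we understand
$D_v=\{v\}$ and $E_v=\emptyset$. Write $S^-=\{s,s'\}$, in either order.

\begin{proposition}\label{prop:absorb}
Let $\K$ be a family of pairwise disjoint admissible disks of diameter less than
$1/2$, which is locally finite in $Z\setminus\bigcup_{v\in S^+}D_v$. Suppose
that $D_s$ misses all members of $\K$, and that every other $D_v$ either misses
all members or lies in the interior of one. Then there is a simply connected
univalent domain in $X\setminus\bigcup_vE_v$ containing every cell that lies over
a member of $\K$ and meets $\overline{X^+}$.
\end{proposition}

\subsection*{Positions}
We set $A=\{|\Re w|\le1\}\subset Z$, and use the following subsets of $\C$:
\begin{align*}
 \beta&=[-1,1]+i/2,\\
 G&=\C\setminus\{|\Re w|\le1,\ \Im w\ge-1/4\},\\
 G_+&=\{\Re w\ge1\}\cup\{\Re w\ge-1,\ \Im w\ge1/4\},\\
 G_-&=\{\Re w\le-1\}\cup\{\Re w\le1,\ \Im w\ge5/4\}\cup\beta.
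\end{align*}
Thus $G$ is the plane with a vertical half-strip removed, and $G_\pm$ continue
its two sides across that half-strip.

\begin{definition}\label{def:pos}
A {\em position\/} consists of a chart $h$ and sections $\phi,\phi_+,\phi_-$ of
$F_h$ over $\overline G,G_+,G_-$ such that
\begin{enumerate}
\item in this chart, $D_s\subset\varpi(\{|w|<1/4\})$, while the other $D_v$ and
      all members of $\K$ miss $A$,
\item $\phi$ is injective, and $\phi_\pm=\phi$ on $\{\pm\Re w\ge1\}$,
\item $\phi_-(1+i/2)$ lies on a closed lift $\gamma$ of $\kappa$.
\end{enumerate}
The position is {\em good\/} if $S^+\subset\{\Re w>1\}$ in this chart.
\end{definition}

In any position, $\phi(G)$ is a simply connected univalent domain. It misses each
$E_v$. In fact, a lift of $D_v$ to $\C$ that meets $G$ is contained in $G$, and
its image contains a point over $v$, so it lies in a cell.

\begin{lemma}\label{lem:start}
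There is a good position with $\gamma\subset X^-$.
\end{lemma}
\begin{proof}
We first remove the slit of $s'$ from the base sheet. Use the notation of
Section~\ref{sec:mono} for the left half of $Z$ and the curve $\gamma_0$, after a
rotation by $\pi$. For two straight arcs to small disks about $s$ and $s'$, the
supports meet in $o$. By \eqref{eq:cycles}, after applying $H^4$ or $H^{-4}$,
they meet in $o\cdot y^m$, where $m=\pm2$ and $y$ is the new loop belonging to
$s$. All $x$-orbits other than $\{o\}$ are infinite, and each meets $\Lambda$
exactly once. Hence the permutations are those of the surface $(X',F')$ that is
built like $(X,F)$, except that the slit of $s'$ now starts at $s'-2$ and is cut
in $\Pi_{s,m}$ instead of the base sheet.

Since coverings are determined by their monodromy, $(X,t\circ F)$ is isomorphic
to $(X',F')$ for a diffeomorphism $t$ compactly supported in $\{\Re w<-1\}$.
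Here $t$ is a power of a Dehn twist about a curve surrounding $D_s\cup D_{s'}$,
followed by a push of $D_{s'}$ to the left by $2$.

Take the chart $h=t-s$, in which the slit of $s$ is the negative real axis.
For $w\in\overline G$, set
\[
 \phi(w)=\begin{cases}
 w\in\Pi_{s,1}&(\Re w\ge1\ \text{or}\ \Im w<0),\\
 \varpi(w)\in\Pi_{s,0}&(\Re w\le-1,\ 0<\Im w<1),\\
 w-i\in\Pi_{s,-1}&(\Re w\le-1,\ \Im w>1),
 \end{cases}
\]
and extend by continuity. The first formula also defines $\phi_+$, and the last
two continue $\phi$ to the rest of $G_-$. Then (2) and (3) of
Definition~\ref{def:pos} hold, with $\gamma$ in the base sheet, and so does (1)
for the disks $D_v$.

Only finitely many members of $\K$ meet $h^{-1}(A)$, and they lie in
$\{\Re w<0\}$ in the original coordinate. Move them off $h^{-1}(A)$ by an isotopy
supported in $\{\Re w<0\}$ that fixes $D_s$, $D_{s'}$ and the other members.
(A member containing $D_{s'}$ is shrunk toward $D_{s'}$.) This isotopy fixes $S$,
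so it lifts to an isotopy of $X$ fixing $\gamma_0$. Transporting the chart and the
sections by it gives the required position.
\end{proof}

\subsection*{Moving a disk across the annulus}
Fix a position and a member $K\in\K$. Then $K\subset\{\epsilon\Re w>1\}$ for a
sign $\epsilon=\pm1$. An {\em approach\/} to $K$ is a simple arc from
$\varpi(\epsilon+i/2)$ to $\partial K$ whose interior lies in
$\{\epsilon\Re w>1\}$ and misses all $D_v$ and all members of $\K$.

Any simple arc with these endpoints and with interior in
$\{\epsilon\Re w>1\}\setminus(K\cup S)$ can be made into an approach by an
isotopy fixing $K\cup S$. First push it off the $D_v$, and then off the finitely
many members that it still meets. This does not change the endpoints of its lifts.

\begin{lemma}\label{lem:move}
Let $T\subset\phi(G)$ be compact, and let $\delta$ be an approach to $K$. If
$\epsilon=1$, assume that the lift of $\delta$ starting on $\gamma$ ends on a
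cell $Q$. Then there is a position $(h',\phi',\phi'_\pm)$, with closed lift
$\gamma'$, such that
\begin{enumerate}
\item $K$ lies on the other side of $A$, while the other members of $\K$ and the
      points of $S\setminus K$ stay where they were,
\item $T\subset\phi'(G)$, and also $Q\subset\phi'(G)$ if $\epsilon=1$,
\item every cell over a member of $\K$ that lies in $X_\gamma$, other than $Q$,
      lies in $X_{\gamma'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Step 1: twisting the approach.}
We may assume that $\delta$ starts horizontally. Take a thin collar of the circle
$\{\Re w=\epsilon\}$ in $\{\epsilon\Re w\ge1\}$. We choose it to miss all $D_v$
and all members of $\K$, and to meet $\delta$ only in its initial segment. Since
$\phi^{-1}(T)$ is compact in $G$, we can also arrange that the part of the lifted
collar in $\{\Im w\ge0\}$ misses $\phi^{-1}(T)$.

Let $\delta_L$ be the approach obtained from $\delta$ by inserting $L$ upward
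turns in the collar. Put $w_j=\epsilon+i(j+1/2)$. We claim that for large $L$ and
all $j\ge0$,
\begin{enumerate}
\item[(a)] the lift of $\delta_L\cup K$ to $\C$ starting at $w_j$ misses
           $\phi^{-1}(T)$,
\item[(b)] the lift of $\delta_L$ to $X$ starting at $q_j=\phi_{-\epsilon}(w_j)$
           ends on a cell.
\end{enumerate}
In (a), the lift rises inside the lifted collar, and the remainder is a fixed
compact set translated by $i(j+L)$. So (a) holds.

If $\epsilon=1$ and $j=0$, the lift in (b) ends on $Q$ for every $L$, because
$\gamma$ is closed. In all other cases, it has the same endpoint as the lift of
$\delta$ from $q_{j+L}$. The curve
\begin{equation}\label{eq:halfline}
 [5/4,\infty)\ni t\longmapsto\phi_{-\epsilon}(\epsilon+it)
\end{equation}
is injective. Otherwise, for some $k>0$, the sections $\phi_{-\epsilon}(w)$ and
$\phi_{-\epsilon}(w+ik)$ would coincide on $\{\epsilon\Re w\le1,\ \Im w\ge5/4\}$,
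contrary to the injectivity of $\phi$.

Now suppose that the lifts of $\delta$ from $q_k$ and $q_l$ $(1\le k<l)$ both end
on the tract over $K$. Together with an arc in the tract and an arc of
\eqref{eq:halfline}, they form a simple closed curve of period $i(l-k)$. By
\eqref{eq:period}, $l=k+1$. Thus at most two of these lifts end on the tract,
which proves (b).

{\em Step 2: the new position.}
Fix such an $L$. Let $N$ be a thin closed disk neighborhood of
$\varpi(\beta)\cup\delta_L\cup K$, consisting of a narrow rectangle in $A$ and one
disk on each side of $A$. We take $N$ to miss the other members of $\K$ and every
$D_v$ not contained in $K$. In particular, $N$ is admissible. Let $N_j$ be the
lift of $N$ to $\C$ containing $\beta+ij$. Then $N_j\subset G$ for $j<0$. By (a),
we may assume that
\begin{equation}\label{eq:miss}
 N_j\cap\phi^{-1}(T)=\emptyset\qquad(j\ge0).
\end{equation}

The sections $\phi,\phi_\pm$ map each component of the intersection of their
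domains with $N_j$ into a cell over $N$. Indeed, the component of $F_h^{-1}(N)$ in
question contains a cell over $K$. For $j<0$, or on the side $\epsilon$, this
cell is the image under $\phi$ of the lift of $K$ in $N_j$. For $j\ge0$ on the
side $-\epsilon$, it is given by (b). In particular, $\phi_-(\beta)$ lies in a
cell $\hat N$, which also contains the part of $\gamma$ over $N$.

Let $g$ be a diffeomorphism of $Z$, supported in the interior of $N$, that carries
$K$ into $\{\epsilon\Re w<-1\}$. Set $h'=g\circ h$. On each of the components just
considered, the old section has the form $\psi\circ\varpi$, where
$\psi\colon N\to X$ is the inverse of $F_h$ on a cell. We replace it there by
$\psi\circ g^{-1}\circ\varpi$, and make no change outside $\bigcup_jN_j$. Since $g$
is the identity near $\partial N$, this defines sections $\phi',\phi'_\pm$ of
$F_{h'}$, with $\phi'_\pm=\phi'$ on $\{\pm\Re w\ge1\}$.

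Let $\hat g$ be the diffeomorphism of $X$ that corresponds to $g$ on $\hat N$ and
is the identity elsewhere. Then $\gamma'=\hat g^{-1}(\gamma)$ is a closed lift of
$\kappa$ for $F_{h'}$, and contains $\phi'_-(1+i/2)$.

If $\phi'$ were not injective, then $\phi'(w)=\phi'(w-ik)$ would hold at some
point, for some $k>0$. Since $\overline G-ik\subset\overline G$, it would hold on
all of $\overline G$. This is impossible, as $\phi'=\phi$ for large $|\Re w|$. So
we have a position, and it satisfies (1).

{\em Step 3: the remaining assertions.}
We have $\phi'=\phi$ outside $\bigcup_jN_j$, and $\phi'(N_j)=\phi(N_j)$ for $j<0$.
Hence \eqref{eq:miss} gives $T\subset\phi'(G)$. If $\epsilon=1$, then
$Q\subset\hat N$, and $\phi'$ maps the lift of $g(K)$ in $N_0\cap\{\Re w<-1\}$
onto $Q$. This proves (2).

Finally, $X_{\gamma'}=\hat g^{-1}(X_\gamma)$ agrees with $X_\gamma$ outside
$\hat N$, and $\hat N$ meets just one cell over a member of $\K$. That cell is $Q$
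if $\epsilon=1$, and is not in $X_\gamma$ if $\epsilon=-1$. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
Enumerate the cells in the statement as $Q_1,Q_2,\dots$. We construct good
positions and Jordan domains $V_0\subset V_1\subset\cdots$ such that, in the
$n$-th position,
\[
 Q_1\cup\dots\cup Q_n\subset V_n\Subset\phi(G),\qquad
 Q_m\subset X_\gamma\quad(m>n).
\]
For $n=0$, take the position of Lemma~\ref{lem:start} and any small disk
$V_0\Subset\phi(G)$. Each $Q_m$ misses $\gamma$ and meets $\overline{X^+}$, so it
lies in $X_\gamma$.

Given the $n$-th position, let $K$ be the member under $Q_{n+1}$. We apply
Lemma~\ref{lem:move} at most three times.
\begin{enumerate}
\item If $K$ lies to the left of $A$, move it to the right, with
      $T=\overline{V_n}$. The position remains good.
\item Proposition~\ref{prop:reach} now gives an approach whose lift from $\gamma$
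      ends on $Q_{n+1}$. Use it to move $K$ to the left, again with
      $T=\overline{V_n}$.
\item Move $K$ back to the right, with $T=\overline{V_n}\cup Q_{n+1}$.
\end{enumerate}
The resulting position is good, $\phi(G)$ contains $\overline{V_n}\cup Q_{n+1}$,
and $Q_m\subset X_\gamma$ for $m>n+1$. Since $\phi(G)$ is simply connected, we can
choose a Jordan domain $V_{n+1}\Subset\phi(G)$ containing
$\overline{V_n}\cup Q_{n+1}$.

By Lemma~\ref{lem:univ}, $\bigcup_nV_n$ is univalent. It is simply connected,
contains all $Q_m$, and misses all $E_v$.
\end{proof}

\section{The counterexample}\label{sec:counter}
\begin{lemma}\label{lem:four}
For any radii $r_v\in[0,1/10]$, the set $\overline{X^+}\setminus\bigcup_vE_v$ is
covered by four simply connected univalent domains in $X\setminus\bigcup_vE_v$.
\end{lemma}
\begin{proof}
Take the handle decomposition associated with a triangulation of the open surface
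$Z\setminus\bigcup_{v\in S^+}D_v$, and enlarge the handles slightly to smooth
disks. The $0$-, $1$- and $2$-handles give three locally finite families of
pairwise disjoint disks, which together cover this surface. We can arrange that
all diameters are less than $1/2$, and that $D_s$ and $D_{s'}$ lie in the
interiors of two different $0$-handles and miss all other handles.

Let $K_s$ be the $0$-handle containing $D_s$. Let $\K_1,\K_2,\K_3$ be the three
families, with $K_s$ deleted. Let $\K_4$ consist of $K_s$ and two disks slightly
larger than the $D_v$ $(v\in S^+)$. Apply Proposition~\ref{prop:absorb} to
$\K_1,\K_2,\K_3$, and apply it to $\K_4$ with $s$ and $s'$ interchanged.

Let $q\in\overline{X^+}\setminus\bigcup_vE_v$. If $F(q)\in D_v$ with $v\in S^+$,
then $q$ lies in a cell over a member of $\K_4$, because $q\notin E_v$. Otherwise,
$F(q)$ lies in a handle. The only tracts over handles belong to $S^-$ and lie in
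$X^-$, so $q$ again lies in a cell. In either case, $q$ belongs to one of the four
domains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r_{-2}=1/10$, and $r_v=0$ for the other three points. Set
$M=X\setminus E_{-2}$. The symmetry $w\mapsto-w$ lifts to $X$ and interchanges
$X^+$ and $X^-$. Applying Lemma~\ref{lem:four} to both halves, we see that $M$ is
the union of eight simply connected univalent domains.

By Appendix~\ref{app:type}, we may identify $X$ with $\C\setminus\{0\}$ so that
the end of $X^+$ is the origin. The tract $E_{-2}\subset X^-$ is a properly
embedded closed half-plane. So $E_{-2}\cup\{\infty\}$ is a closed Jordan domain in
the Riemann sphere, whose complement is $M\cup\{0\}$. The Riemann mapping theorem
then identifies $M$ with $\Delta^*$, keeping the end of $X^+$ at the origin.

The form $\omega$ has non-zero period around the origin. If it were meromorphic
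there, it would have a pole, and every path tending to the origin would have
infinite length with respect to $|\omega|$. But the segment $[0,2)$ of the base
sheet tends to the origin and has length $2$. Hence the singularity is essential.
\end{proof}

\section{Domains with locally bounded argument}\label{sec:tame}
We use the following two classical results.

\begin{fact}[{\cite[Lemma 9.6]{O}}]\label{fact:O}
Let $\omega$ be a holomorphic $1$-form without zeros on $\Delta^*$. If every path
tending to the origin has infinite length with respect to $|\omega|$, then
$\omega$ is meromorphic at the origin.
\end{fact}

\begin{fact}[Rad\'o's theorem, see {\cite[Chapter 12]{R}}]\label{fact:R}
A continuous function on a disk that is holomorphic outside its zero set is
holomorphic.
\end{fact}

Let $\omega$ satisfy the hypotheses of Theorem~\ref{thm:tame}, and suppose that
its singularity is essential. It has no zeros, since it has injective local
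primitives. After multiplying by a constant, a primitive $f$ on the universal
cover satisfies $f\circ\tau=f+i$, where $\tau$ generates the deck group. So $f$
induces a locally biholomorphic map $F\colon\Delta^*\to Z$.

By Fact~\ref{fact:O}, $F$ has a limit $c\in Z$ along some path tending to the
origin. Choose $\rho\in(0,1)$ and a small open round disk $B$ about $c$ whose
closure misses $F(\{|z|=\rho\})$. Let $W\subset\{|z|<\rho\}$ be the component of
$F^{-1}(B)$ containing a tail of the path. Since $F|_W$ lifts to $\C$, no loop in
$W$ winds around the origin. The next lemma is a form of Iversen's classical
theorem.

\begin{lemma}\label{lem:valence}
The valence of $F|_W$ is unbounded.
\end{lemma}
\begin{proof}
Suppose that the maximal valence $m$ is finite. It is attained on an open set
$B'\subset B$. For $b\in B'$, let $\Phi(b)$ be the product of the $m$ preimages of
$b$ in $W\subset\Delta^*$. This is a holomorphic function without zeros.

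Let $b_k\in B'$ converge to $b\in B\setminus B'$. If the preimages stayed away
from the origin along a subsequence, they would accumulate at $m$ points of $W$
over $b$, which are distinct by local injectivity. This contradicts
$b\notin B'$. Hence $\Phi(b_k)\to0$. By Fact~\ref{fact:R}, $B\setminus B'$ is
discrete, so $F|_W$ is a finite covering over a punctured disk about $c$.

Each component of this covering is the image of a punctured disk under a bounded
injective holomorphic function. Since $W$ contains the tail of our path, one of
these functions tends to $0$ at the puncture. Then $W$ contains a punctured
neighborhood of the origin, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Take a simple path $\ell$ in $\{|z|\le\rho\}$ from the circle $|z|=\rho$ to the
origin, which meets the circle only at its initial point and has a tail in $W$.
In the universal cover, let $\ell_0$ be a lift of $\ell$, and set
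$\ell_k=\tau^k\ell_0$. Let $W_0$ be the lift of $W$ containing the tail of
$\ell_0$, and $B_0\subset\C$ the lift of $B$ containing $f(W_0)$.

As $f(\ell_0)$ is bounded, there is an $m>0$ such that $f(\ell_{\pm m})$ miss
$\overline{B_0}$. Then $W_0$ lies in the half-strip $\Sigma$ bounded by
$\ell_{-m}$, $\ell_m$ and an arc $\lambda$ over $\{|z|=\rho\}$.

Each $U_j$ lifts homeomorphically to a domain $V_j$ on which $f$ is injective. The
translates of the $V_j$ cover $W_0$. By Lemma~\ref{lem:valence}, some $V=V_j$
meets infinitely many $\tau^kW_0$. By symmetry, we may assume that this happens
for arbitrarily large positive $k$.

Join a fixed point of $V$ over $\{|z|<\rho\}$ to $\tau^kW_0$ by a path in $V$. By
hypothesis, the part of $V$ over $\{|z|=\rho\}$ is relatively compact in the
universal cover. So the final portion of the path over $\{|z|<\rho\}$ starts in a
compact set independent of $k$. This portion crosses $\tau^l\Sigma$ whenever
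$l_0\le l\le k-2m$, with $l_0$ independent of $k$. Hence, for all large $l$, the
domain $\tau^{-l}V$ contains a crosscut $\sigma_l$ of $\Sigma$ from $\ell_{-m}$ to
$\ell_m$. We may take it so that $f(\sigma_l)$ is a simple polygonal arc.

By Lemma~\ref{lem:valence}, there is a compact connected set $T\subset W_0$ on
which $f$ is not injective. Join $T$ to $\lambda$ by a path in $\Sigma$. By
hypothesis, a compact set meets only finitely many translates of $V$. So, for
large $l$, the crosscut $\sigma_l$ misses $T$, $\lambda$ and this path. Then $T$
lies in the Jordan domain $\Omega$ bounded by $\sigma_l$, $\lambda$ and arcs of
$\ell_{\pm m}$. Only the part $\sigma_l$ of $\partial\Omega$ meets
$f^{-1}(B_0)$. By Lemma~\ref{lem:inj}, $f$ is injective on $T$. This contradiction
proves the first assertion.

If $U_j$ is a Jordan domain, then $\overline{U_j}\setminus\{0\}$ is simply
connected and locally path connected. So $\arg z$ extends continuously to it, and
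the hypothesis is satisfied.
\end{proof}

The construction in Section~\ref{sec:enlarge} uses sheets that extend to the outer
boundary of $\Delta^*$, and we have not tried to minimize the number of domains.
We do not know the answers to the following questions.

\begin{problem*}
What is the least number of domains in a counterexample? Is there a
counterexample in which $\omega$ extends holomorphically across the unit circle?
\end{problem*}

\appendix
\section{The conformal type of the model surface}\label{app:type}
\begin{proposition}
The surface $X$ of Section~\ref{sec:prelim} is biholomorphic to
$\C\setminus\{0\}$.
\end{proposition}
\begin{proof}
By symmetry, it suffices to show that the annulus $X^+$ has infinite modulus. On
each of the four half-planes attached along the slits from $S^+$, use the
coordinate $\zeta=\log(w-v)$ that is real on the boundary line, and set
$t=\max(3,|\zeta|)$. On the part $\{\Re w\ge0\}$ of the base sheet, set
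\[
 t=\begin{cases}
 -\log|w-v|&(|w-v|\le e^{-3},\ v\in S^+),\\
 \log(\Re w-2)&(\Re w-2\ge e^3),\\
 3&(\text{elsewhere}).
 \end{cases}
\]
These definitions agree along the slits. They give a proper, locally Lipschitz
function on $\overline{X^+}$, equal to $3$ on $\gamma_0$.

For a Lipschitz function $\chi$ of one variable, the Dirichlet integral of
$\chi(t)$ is
\[
 \int_3^\infty\chi'(t)^2\,(4\pi t+4\pi+e^{-t})\,dt,
\]
where the three terms come from the half-planes, the two slit disks and the far
part of the base sheet. Take $\chi(t)=\max\{0,\,1-a^{-1}\log(t/3)\}$. Then
$\chi(t)$ equals $1$ on $\gamma_0$, has compact support in $\overline{X^+}$, and
has Dirichlet integral $O(1/a)$. Letting $a\to\infty$ proves the assertion.
\end{proof}

\section{An injectivity criterion}\label{app:inj}
\begin{lemma}\label{lem:inj}
Let $\Omega$ be a relatively compact Jordan domain in a Riemann surface, $f$ a
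locally injective holomorphic function near $\overline\Omega$, and $B\subset\C$ an
open round disk. Suppose that $\partial\Omega\cap f^{-1}(B)$ lies in an arc
$\sigma\subset\partial\Omega$ that $f$ maps injectively onto a polygonal arc with
endpoints outside $B$. Then $f$ is injective on each component of
$\Omega\cap f^{-1}(B)$.
\end{lemma}
\begin{proof}
The set $f(\sigma)\cap B$ is a finite union of disjoint crosscuts. They divide $B$
into simply connected faces, whose adjacency graph is a tree. Over each face,
$f|_\Omega$ is a proper local homeomorphism. So the preimage of the face in
$\Omega$ consists of pieces mapped homeomorphically onto it.

The closure of a piece contains exactly one lift of each crosscut bounding its
face. By uniqueness of lifts, this lift is either contained in $\sigma$ or
disjoint from it. In the latter case, it is shared with exactly one other piece,
which lies over the adjacent face. Thus the adjacency graph of the pieces maps to
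the tree by a locally injective map.

A locally injective map from a connected graph to a tree is injective. Hence each
component of $\Omega\cap f^{-1}(B)$ has at most one piece over each face. As $f$
is open, it is injective on that component.
\end{proof}

\end{document}
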